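\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\renewcommand\thesection{\Roman{section}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathbb Y}
\newcommand{\UU}{\mathbb U}
\newcommand{\II}{\mathbb I}
\newcommand{\W}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hS}{\widehat\Sigma}

\title{\textbf{Exact rates of convergence for the\\ U-statistic change-point process}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

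\begin{abstract}
\noindent Biau, Bleakley and Mason identified the limit of the process behind the energy change-point test, for square integrable kernels with summable eigenvalues. We determine when this convergence holds and how fast it is. For every $0<\alpha<1/2$, two tail conditions on the kernel are necessary and sufficient for a uniform error of order $n^{-\alpha}$, either in probability or in the Prokhorov distance. The main tool is a Sakhanenko inequality for degenerate U-statistics, with no logarithmic factor and no spectral assumption.
\end{abstract}

\section{Introduction}

A natural way to look for a change in an ordered sample is to cut it at each position and measure how different the two parts are. Matteson and James \cite{MJ} do this with the energy distance, and calibrate the test by permutation. For long signals a limit distribution is much cheaper, but one then needs to know how accurate it is.

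This article builds on the main theorem of Biau, Bleakley and Mason \cite{BBM}. They proved that the normalized process of divergences converges weakly to a weighted sum of centered squared Brownian bridges, provided that the kernel has a second moment and absolutely summable eigenvalues. Their result belongs to the theory of degenerate U-statistics, where functional limit theorems go back to \cite{Neu}. Boniece, Horv\'ath and Trapani \cite{BHT} have since obtained such change-point limits under the second moment alone. Almost sure approximations of degenerate U-statistics by a Gaussian chaos appear in \cite{DDP,CHL}, and sharp Berry--Esseen bounds for a single degenerate U-statistic in \cite{LLS}.

For partial sums the picture is more complete. The approximations of Koml\'os, Major and Tusn\'ady \cite{KMT} and Sakhanenko \cite{Sak}, with Breiman's converse \cite{Bre}, say exactly which tails give which polynomial rate.

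We have two objectives. The first is to obtain such a characterization for the change-point process, for all kernels and all exponents in $(0,1/2)$. The second, on which the first rests, is to prove the analogue of Sakhanenko's inequality. Since the conditions are to be necessary and sufficient, not even a logarithm may be lost in that inequality.

Section \ref{theory} states the results, and Section \ref{practice} applies them to the energy distance. Open questions are discussed in Section \ref{discussion}. The proofs are in Sections \ref{proofB} and \ref{proofA}, apart from a coupling result which is established in the Appendix.

\section{Theoretical results}\label{theory}

\subsection{The change-point process and its limit}

Let $X,X',X_1,X_2,\dots$ be i.i.d.\ with law $F$ on a measurable space $\cX$. A kernel is a symmetric measurable function $\varphi:\cX^2\to\R$. Write $U(k,l)=\sum_{k<i<j\le l}\varphi(X_i,X_j)$. For $n\ge4$ and $k=\lfloor nt\rfloor$, the process of \cite{BBM} is
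\begin{equation}\label{Yn}
\Y_n(t)=\frac{2k(n-k)}{n^2}\left(\frac{U(0,n)}{n-1}-\frac{U(0,k)}{k-1}-\frac{U(k,n)}{n-k-1}\right),\qquad 2\le k\le n-2 .
\end{equation}
We set $\Y_n(t)=0$ for the other values of $k$. (The convention of \cite{BBM} at $k=1,n-1$ differs by terms of order $1/n$, which affect none of the rates below.)

The process does not change when $f(x)+f(y)$ is added to $\varphi$. A kernel $h$ is \emph{canonical} if $\E h(x,X)=0$ for almost all $x$. The relevant condition is that, almost everywhere,
\begin{equation}\label{dec}
\varphi(x,y)=h(x,y)+f(x)+f(y),\qquad h\in L^2(F\times F)\text{ canonical},\quad f\text{ measurable}.
\end{equation}
When $\varphi\in L^2$, $h$ is the kernel called $\tilde h_2$ in \cite{BBM}. Let $\lambda_i$ be the eigenvalues of its integral operator, and put
\[
H(x)=\big(\E h^2(x,X)\big)^{1/2},\qquad
\Y(t)=\sum_{i\ge1}\lambda_i\Big(t(1-t)-\big(\mathbb B^{(i)}(t)\big)^2\Big),
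\]
where the $\mathbb B^{(i)}$ are independent Brownian bridges.

We write $|\cdot|_\infty$ for the uniform norm of a path and $\|\cdot\|_p$ for the $L^p$ norm. The Wasserstein distance $\W_p(Y,Y')$ is the infimum of $\|\,|Y-Y'|_\infty\|_p$ over all couplings. The Prokhorov distance $\pi(Y,Y')$ is the infimum of the $\varepsilon$ for which some coupling has $\PP(|Y-Y'|_\infty>\varepsilon)\le\varepsilon$. Our paths lie in separable Banach spaces, so couplings can be glued.

\subsection{Main results}

\begin{theo}\label{A}
Let $\varphi$ be any kernel.
\begin{enumerate}
\item[(a)] $\Y_n$ converges weakly in $D[0,1]$ if and only if (\ref{dec}) holds, and the limit is then $\Y$. If (\ref{dec}) fails, $\Y_n(1/2)$ is not tight.
\end{enumerate}
Now assume (\ref{dec}) and let $0<\alpha<1/2$.
\begin{enumerate}
\item[(b)] There are couplings with $|\Y_n-\Y|_\infty=O_\PP(n^{-\alpha})$ if and only if, as $u\to\infty$,
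\[
\PP\big(H(X)>u\big)=O\big(u^{-\frac{2}{1-2\alpha}}\big)\quad\text{and}\quad
\PP\big(|h(X,X')|>u\big)=O\big(u^{-\frac{2}{1-\alpha}}\big).
\]
\item[(c)] $\pi(\Y_n,\Y)=O(n^{-\alpha})$ if and only if
\[
\PP\big(H(X)>u\big)=O\big(u^{-\frac{2+2\alpha}{1-2\alpha}}\big)\quad\text{and}\quad
\PP\big(|h(X,X')|>u\big)=O\big(u^{-\frac{2+\alpha}{1-\alpha}}\big).
\]
\end{enumerate}
\end{theo}

The two conditions correspond to the two causes of a large jump of $\Y_n$: one influential observation, or one pair at which the kernel is large. The theorem says that nothing else limits a polynomial rate. Its direct half comes from the following inequality.

\begin{theo}\label{B}
There is an absolute constant $c$ such that, under (\ref{dec}), for all $p>2$ and $n\ge4$,
\[
\W_p(\Y_n,\Y)\le\frac{p^c}{p-2}\,\varepsilon_n,\qquad\text{where}\quad
\varepsilon_n=\varepsilon_n(h)=n^{\frac1p-\frac12}\|H\|_p+n^{\frac2p-1}\|h\|_p .
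\]
\end{theo}

\begin{rem}
Sakhanenko's bound for sums is Rosenthal's bound with the variance term deleted. In the same way, $\varepsilon_n$ is what remains of Rosenthal's bound (\ref{ros2}) for U-statistics. The proof gives the same estimate for all the segment sums $n^{-1}\sum_{k<i<j\le l}h(X_i,X_j)$ simultaneously.
\end{rem}

\begin{rem}
Part (a) is included to complete the picture. That summability of the eigenvalues can be dropped is known \cite{BHT}, and our converse adapts the symmetrization argument of Gin\'e and Zinn \cite{GZ}.
\end{rem}

\section{From theory to practice}\label{practice}

The energy test uses $\varphi(x,y)=|x-y|^\beta$ on $\R^d$, usually with $\beta=1$. In \cite{BBM} it is assumed that $\E|X|^{2\beta}<\infty$. Theorem \ref{A} gives the exact requirements on the data.

\begin{cor}
Let $0<\beta\le1$. Then $\Y_n$ converges weakly if and only if $\E\min(|X|,|X'|)^{2\beta}<\infty$. For $0<\alpha<1/2$, it can be coupled with its limit with error $O_\PP(n^{-\alpha})$ if and only if
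\[
\PP(|X|^\beta>u)=O\big(u^{-1/(1-\alpha)}\big).
\]
\end{cor}

\noindent\textit{Proof.} Put $k(x,y)=|x|^\beta+|y|^\beta-|x-y|^\beta$. Then $0\le k\le2\min(|x|,|y|)^\beta$, and $k\ge\min(|x|,|y|)^\beta$ when the angle between $x$ and $y$ is at most $\pi/3$. Partitioning $\R^d$ into finitely many narrow cones gives
\[
c_d\,\PP(|X|^\beta>u)^2\le\PP\big(k(X,X')>u\big)\le\PP(|X|^\beta>u/2)^2 .
\]
If $|x'|,|y'|\le R$, then $k(x,y)$ is within $6R^\beta$ of $k(x,y)-k(x',y)-k(x,y')+k(x',y')$, and this double difference ignores additive terms. Hence (\ref{dec}) holds if and only if $k\in L^2$. In that case $-h$ is the canonical part of $k$, and for $a>1$ one of them has tails $O(u^{-a})$ if and only if the other does.

It remains to check the condition on $H$. With $\nu=1/(1-\alpha)\in(1,2)$, the tail assumption gives $H^2(x)\le C(1+|x|^{\beta(2-\nu)})$. Thus $H(X)$ has tails $O(u^{-2\nu/(2-\nu)})$, and $2\nu/(2-\nu)=2/(1-2\alpha)$. \hfill$\square$\medskip

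In particular, for $\beta\le1$ the hypothesis of \cite{BBM} already gives every rate $n^{-\alpha}$ with $\alpha<1/2$. The proof also shows that both exponents of Theorem \ref{A}(b) are met with equality, so both terms of $\varepsilon_n$ are needed without logarithms.

\section{Discussion}\label{discussion}

We have characterized convergence, and each rate $n^{-\alpha}$ with $0<\alpha<1/2$. The endpoint is not settled here. For a bounded kernel, Theorem \ref{B} with $p$ of order $\log n$ gives the error $n^{-1/2}(\log n)^c$. By analogy with \cite{KMT} one expects $c=1$ in probability, and our method does not give this. We have also taken the $\lambda_i$ as known. The additional error from estimating them, as the algorithm of \cite{BBM} does, is a separate question.

\section{Proof of Theorem \ref{B}}\label{proofB}

In this section and in the Appendix, $C$ is an absolute constant which may change from line to line.

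\subsection{Preliminaries}

Let $s\ge2$. Independent centered vectors in a Hilbert space satisfy Rosenthal's inequality \cite{Pin}:
\begin{equation}\label{ros1}
\Big\|\sum\zeta_i\Big\|_s\le Cs\Big[\Big(\sum\E|\zeta_i|^2\Big)^{1/2}+\Big(\sum\E|\zeta_i|^s\Big)^{1/s}\Big].
\end{equation}
Let $\omega_i$ be i.i.d., $\psi$ canonical, $\psi_{ij}=\psi(\omega_i,\omega_j)$ and $|c_{ij}|\le1$. Then
\begin{multline}\label{ros2}
\Big\|\max_{0\le k\le l\le n}\Big|\sum_{k<i<j\le l}c_{ij}\psi_{ij}\Big|\Big\|_s\\
\le Cs^2\Big[\Big(\sum c_{ij}^2\Big)^{1/2}\|\psi\|_2+n^{\frac12+\frac1s}\big\|\E(\psi_{12}^2\mid\omega_1)^{1/2}\big\|_s+n^{\frac2s}\|\psi\|_s\Big].
\end{multline}
Without the maximum, this follows by decoupling and applying (\ref{ros1}) twice; see \cite{GLZ}. The maximum costs a factor $4$, by Doob's inequality used forwards in $l$ and then backwards in $k$.

We shall also use a \emph{rounding rule}. Divide time into cells, and round $k$ and $l$ down to cell endpoints. A segment sum then changes by at most three segment sums, each restricted to the pairs whose first index, or whose second index, lies in one given cell.

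For $0\le t\le t'\le1$ and independent Wiener processes $W_i$, put
\[
\UU_n(h)(t,t')=\frac1n\sum_{nt<i<j\le nt'}h(X_i,X_j),\qquad
\II(h)(t,t')=\frac12\sum_i\lambda_i\big((W_i(t')-W_i(t))^2-(t'-t)\big).
\]
We realize $\II(h)$ as the iterated integral of $h(x,y)1\{t<u<v\le t'\}$ against a white noise on $[0,1]\times\cX$ with intensity $du\,dF$. It is then linear in $h$. By (\ref{ros2}) for $\UU_n$, and by Doob's inequality and hypercontractivity for $\II$, we have for $p\ge2$
\begin{equation}\label{crude}
\big\|\,|\UU_n(h)|_\infty\big\|_p\le p^C\big(\|h\|_2+\varepsilon_n(h)\big),\qquad
\big\|\,|\II(h)|_\infty\big\|_p\le p^C\|h\|_2 .
\end{equation}
Approximation by kernels of finite rank shows that $\II(h)$ is continuous.

Let $\mathcal Au(t)=2t(1-t)u(0,1)-2(1-t)u(0,t)-2tu(t,1)$. Then
\begin{equation}\label{transfer}
\Y=\mathcal A\II(h),\qquad\big\|\,|\Y_n-\mathcal A\UU_n(h)|_\infty\big\|_p\le p^Cn^{\frac1p-1}\|h\|_p .
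\end{equation}
The identity is the algebra of \cite{BBM}. For the bound, take $\varphi=h$. At $k=\lfloor nt\rfloor$ the difference is at most
$Cn^{-1}\big(|\UU_n|_\infty+|U(0,k)|/k+|U(k,n)|/(n-k)\big)$, with $0/0=0$. Each of the three terms has $L^p$ norm at most $p^C\|h\|_p$, and the maximum over $k$ costs $Cn^{1/p}$.

Now let $\cX$ be finite. Extend $h$ bilinearly to the space $\mathcal M$ of signed measures of total mass zero, and put $\mathbf x=\delta_X-F$. For $w\in\mathcal M$ and $z\in\mathcal M^n$, set
\[
\|w\|_*^2=n\,\E h(w,\mathbf x)^2,\qquad\cU(z)(t,t')=\sum_{nt<i<j\le nt'}h(z_i,z_j).
\]
For a partition $\cG$ of $\cX$, let $\mathbf x^\cG=\E(\mathbf x\mid\cG)$. Let $z^\cG$ consist of $n$ independent copies of $\mathbf x^\cG+g^\cG$, where $g^\cG$ is an independent centered Gaussian vector with covariance $\Cov(\mathbf x-\mathbf x^\cG)$. For the partition into points, $\cU(z^\cG)=n\UU_n(h)$. For the trivial partition,
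\begin{equation}\label{gauss}
\W_p\big(n^{-1}\cU(z^\cG),\II(h)\big)\le p^Cn^{\frac1p-\frac12}\|h\|_2 .
\end{equation}
Indeed, $n^{-1}\cU(z^\cG)$ is obtained from $\II(h)$ by deleting the $n$ diagonal squares of side $1/n$ and rounding $t$ and $t'$. The union of these squares, and each of the $2n$ strips in the rounding rule, carries variance at most $\|h\|_2^2/n$. Doob's inequality and hypercontractivity give (\ref{gauss}).

The following result, proved in the Appendix, passes from one partition to another. Its loss $r^C$ depends only on the variance of the part being replaced, and not on $n$.

\begin{pro}\label{P}
Let $\cG'$ be coarser than $\cG$, let $b>0$, and let $r\ge2$ be an integer. Suppose that $\|w\|_*\le b$ and $|h(w,w')|\le b$ for all values $w,w'$ of $\mathbf x^\cG$, and that $n\E\|\mathbf x^\cG-\mathbf x^{\cG'}\|_*^2\le2^rb^2$. Then
\[
\W_r\big(\cU(z^\cG),\cU(z^{\cG'})\big)\le r^Cb .
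\]
\end{pro}

Finally, for any kernel $g\in L^2$, let $H_g(x)=\|g(x,\cdot)\|_2$ and let
\[
\bar g(x,y)=g(x,y)-\E g(x,X)-\E g(X,y)+\E g(X,X')
\]
be its canonical part. Then $\|\bar g\|_2\le\|g\|_2$, $\|\bar g\|_p\le4\|g\|_p$ and $H_{\bar g}\le H_g+\|g\|_2$.

\subsection{The proof}

We may assume that $0<\|h\|_p<\infty$. By (\ref{transfer}) it is enough to bound $\W_p(\UU_n(h),\II(h))$. Conditional expectations of $h$ on finite product $\sigma$-fields are canonical and approximate $h$ in $L^p$. By (\ref{crude}) we may therefore take $\cX$ finite.

For each $n$ we shall construct a canonical kernel $h^\oplus$ such that
\begin{equation}\label{goal}
\W_p\big(\UU_N(h),\II(h^\oplus)\big)\le p^C\varepsilon_n\qquad\text{for }N=n\text{ and }N=2n .
\end{equation}
This gives $\W_p(\UU_n(h),\UU_{2n}(h))\le p^C\varepsilon_n$. Moreover $\W_p(\UU_n(h),\II(h))\to0$, by (\ref{gauss}) and Proposition \ref{P} with $b=O(\sqrt n)$ and $r=O(\log n)$. The theorem follows, because
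\[
\sum_{k\ge0}\varepsilon_{2^kn}\le\frac{Cp}{p-2}\,\varepsilon_n .
\]
We prove (\ref{goal}) for $N=n$. With the same sets and kernels, the case $N=2n$ changes only absolute constants.

\medskip\noindent\textbf{Step 1: splitting the kernel.}
Scale $h$ so that $n\varepsilon_n=1/2$. Then
\[
n\E(\sqrt nH)^p\le2^{-p},\qquad n^2\E|h|^p\le2^{-p}.
\]
Put $K=\lfloor p^{-1}\log_2n\rfloor$, $M=\lceil4p^2\rceil$ and $\eta=\min(1,\sqrt nH)$. After splitting some points of $\cX$ into copies, choose sets
\[
\emptyset=B_0\subset B_1\subset\dots\subset B_{K+1}=\cX
\]
such that, for $1\le k\le K$, $B_k$ has probability $2^{kp}/n$ and carries the largest values of $H$. For $k\le K$ we have
\begin{equation}\label{levels}
\eta\le2^{-k}\text{ outside }B_k,\qquad\E(\eta\mid B_k)\le2^{-k}\ \ (k\ge1),\qquad\sqrt n\|h\|_2\le2^{-K}.
\end{equation}

Write $h=g_{\rm big}+\sum_{0\le j\le K/M}g_j+g$, where the terms are restrictions of $h$ to disjoint symmetric sets:
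\begin{itemize}
\item $g_{\rm big}$ takes the pairs with $\max\big(|h(x,y)|,\sqrt nH(x),\sqrt nH(y)\big)>1$;
\item $g_j$ takes the other pairs with $2^{-j-1}<|h(x,y)|\le2^{-j}$ and $x,y\notin B_{Mj}$;
\item $g$ takes the rest.
\end{itemize}
Since $n\|g_{\rm big}\|_2\le1$, (\ref{crude}) shows that discarding $\bar g_{\rm big}$ changes $n\UU_n$ by at most $p^C$ in $L^p$. Every sum $f$ of some of the other pieces satisfies $|f|\le1$ and $\sqrt nH_f\le\eta$. By construction,
\begin{equation}\label{light}
|g(x,y)|\le2^{-k/M}\qquad\text{for }x,y\notin B_k,\quad0\le k\le K .
\end{equation}
With $\delta=2^{-Mj}$, Markov's inequality and (\ref{levels}) give
\begin{equation}\label{sparse}
n^2\,\PP\big(g_j(X,X')\ne0\big)\le2^{jp},\qquad\sqrt nH_{g_j}\le\delta,\qquad n\,\PP\big(g_j(x,X)\ne0\big)\le4^{j+1}\delta^2\le4 .
\end{equation}

\medskip\noindent\textbf{Step 2: giving each $g_j$ its own sample.}
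Fix $j$ and let $f=g+\sum_{j'>j}g_{j'}$. Let $\UU_n'$ be computed from an independent sample $(X_i')$. We claim that
\begin{equation}\label{swap}
n\,\W_p\big(\UU_n(\bar f+\bar g_j),\ \UU_n(\bar f)+\UU_n'(\bar g_j)\big)\le p^C2^{-j}.
\end{equation}

Put $\omega_i=(X_i,X_i')$. For $i\ne i'$, write $i\sim i'$ if $g_j$ is nonzero at one of the four pairs formed by a coordinate of $\omega_i$ and a coordinate of $\omega_{i'}$. Let $\mathcal S$ be the set of indices that have a neighbor. Define $\tilde X_i=X_i'$ for $i\in\mathcal S$, and $\tilde X_i=X_i$ otherwise. The set $\mathcal S$ depends only on the unordered pairs $\{X_i,X_i'\}$. Hence $(\tilde X_i)$ is an i.i.d.\ sample from $F$, and we compute the first process in (\ref{swap}) from it.

Consider $\bar g_j$ first. We have $g_j(\tilde X_i,\tilde X_{i'})=g_j(X_i',X_{i'}')$ for all $i\ne i'$. So only the linear terms of $g_j-\bar g_j$ contribute to the error. They are controlled by the centered partial sums of $n\phi$, where $\phi(x)=\E g_j(x,X)$, in the two samples. By (\ref{sparse}) and Cauchy--Schwarz,
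\[
n|\phi|\le4,\qquad n\E(n\phi)^2\le2^{jp}\delta^2\le1 .
\]
By (\ref{ros1}) and Doob's inequality, the contribution is at most $Cp(2^{jp}\delta^2)^{1/p}\le Cp2^{-j}$.

Now consider $\bar f$. Let $\Gamma_i$ be the maximum of $|\sum_{i'\in I\setminus\{i\}}\bar f(x,Y_{i'})|$ over intervals $I$, points $x\in\{X_i,X_i'\}$, and the two samples $Y=(X_{i'})$ and $Y=(X'_{i'})$. Replacing $(X_i)$ by $(\tilde X_i)$ changes a segment sum of $\bar f$ by at most
\begin{equation}\label{swaperr}
4|\mathcal S|^2\max_{i\in\mathcal S}\Gamma_i .
\end{equation}

Condition on one of the four events making up $\{1\sim2\}$, say $\{g_j(X_1,X_2)\ne0\}$. Then $\sqrt nH_{\bar f}\le2\delta$ at $X_1$ and at $X_2$. All other variables remain i.i.d., and $n\E H_{\bar f}^2\le\delta^2$. Also $f(X_1,X_2)=0$, so $|\bar f(X_1,X_2)|\le3\delta$, and the other three terms with $i'=2$ have second moments at most $C\delta^2$. Recall that $|\bar f|\le4$ and $\sqrt nH_{\bar f}\le2$ everywhere. By (\ref{ros1}) and Doob's inequality, the conditional mean of $\Gamma_1^{2p}$ is thus at most $p^{Cp}\delta^2$. Summing over pairs gives
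\[
\E\max_{i\in\mathcal S}\Gamma_i^{2p}\le p^{Cp}2^{jp}\delta^2 .
\]

Next, $|\mathcal S|$ is at most the number of ordered pairs of neighbors. Expand the $s$-th power of this number, adding one pair at a time. By (\ref{sparse}), the pairs with two, one or no new indices contribute factors at most $C2^{jp}$, $Cs$ and $Cs^2$ respectively. So $\|\,|\mathcal S|\,\|_{4p}\le p^C2^{jp}$. By H\"older's inequality, (\ref{swaperr}) has $L^p$ norm at most $p^C2^{j(2p+1/2-M/p)}\le p^C2^{-j}$. This proves (\ref{swap}).

Apply (\ref{swap}) for $j=0,1,\dots$ in turn. At a total cost $p^C$, the process $n\UU_n(h)$ is replaced by $n\UU_n(h^\oplus)$. Here $h^\oplus$ is the kernel on a power of $\cX$ that evaluates $\bar g,\bar g_0,\bar g_1,\dots$ on separate coordinates and adds the results. The supports of the pieces are disjoint, so $\|h^\oplus\|_2\le\|h\|_2$.

\medskip\noindent\textbf{Step 3: Gaussian replacement.}
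The summands are now independent and can be treated separately. For $\bar g_j$, apply Proposition \ref{P} once, from the partition into points to the trivial one. By (\ref{sparse}) we may take $b=C2^{-j}$ and $r=\lceil p(j+1)\rceil$. The errors sum to at most $p^C$.

For $\bar g$, let $\cG_k$ consist of $B_k$ and the points outside it, and pass from $\cG_k$ to $\cG_{k+1}$ for $0\le k\le K$. The values of $\mathbf x^{\cG_k}$ are $\nu-F$, where $\nu$ is a point mass outside $B_k$ or, when $k\ge1$, $\nu=F(\cdot\mid B_k)$. By (\ref{levels}), $\|\nu-F\|_*\le2^{1-k}$. If $nF(B)\ge1$, Cauchy--Schwarz gives $|g(\nu,F(\cdot\mid B))|\le\int\eta\,d\nu$ for any probability measure $\nu$. Together with (\ref{light}), this yields
\[
|\bar g(\nu-F,\nu'-F)|\le C2^{-k/M}.
\]
The increment $\mathbf x^{\cG_k}-\mathbf x^{\cG_{k+1}}$ has seminorm at most $4$ and vanishes outside $B_{k+1}$, and $nF(B_{k+1})\le2^{(k+1)p}$. So Proposition \ref{P} applies with $b=C2^{-k/M}$ and $r=\lceil Cp(k+1)\rceil$. The total error is at most
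\[
\sum_{k\ge0}\big(p(k+1)\big)^C2^{-k/M}\le p^{C'} .
\]

All samples are now Gaussian, and (\ref{gauss}) applied to $h^\oplus$ completes the proof of (\ref{goal}). \hfill$\square$

\section{Proof of Theorem \ref{A}}\label{proofA}

We treat (b) and (c) together, with $\theta=0$ for (b) and $\theta=\alpha$ for (c). The tail exponents of $H$ and $h$ are then
\[
a=\frac{1+\theta}{1/2-\alpha}>2,\qquad a'=\frac{2+\theta}{1-\alpha}>2 .
\]
In this section constants may depend on $\varphi$, $F$ and $\alpha$.

\medskip\noindent\textbf{Sufficiency.}
By (\ref{crude}) and (\ref{transfer}) with $p=2$, changing $h$ by a canonical kernel $h''$ changes $\Y_n$ and $\Y$ by at most $C\|h''\|_2$, in $L^2$ of the uniform norm. Approximating $h$ by bounded canonical kernels and using Theorem \ref{B} proves the direct half of (a).

Assume the tail conditions and fix $p>\max(a,a')$. Let $h'$ be the canonical part of
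\[
h\,1\big\{|h|\le n^{1-\alpha},\ \max(H(x),H(y))\le n^{1/2-\alpha}\big\}.
\]
Integration of the tails gives $\varepsilon_n(h')^p\le Cn^{-\alpha p-\theta}$ and $\|h-h'\|_2^2\le Cn^{-2\alpha-\theta}$. Theorem \ref{B} for $h'$ and Markov's inequality provide couplings with
\[
\PP\big(|\Y_n-\Y|_\infty>xn^{-\alpha}\big)\le Cx^{-2}n^{-\theta}\qquad\text{for all }x\ge1 .
\]
This is the direct half of (b) and (c).

\medskip\noindent\textbf{Necessity.}
Let $\omega_i=(X_i,X_i')$ as before, and put
\[
\psi_{ij}=\psi(\omega_i,\omega_j)=\varphi(X_i,X_j)-\varphi(X_i',X_j)-\varphi(X_i,X_j')+\varphi(X_i',X_j').
\]
Choose $\hat X_i\in\{X_i,X_i'\}$ by independent fair signs. Given the $\omega_i$, a sum $\sum_{i<j}c_{ij}\varphi(\hat X_i,\hat X_j)$ is a polynomial of degree two in the signs, with quadratic coefficients $c_{ij}\psi_{ij}/4$. By hypercontractivity and the Paley--Zygmund inequality,
\begin{equation}\label{PZ}
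\PP\Big(\Big|\sum_{i<j}c_{ij}\varphi(\hat X_i,\hat X_j)\Big|^2\ge\frac1{32}\sum_{i<j}c_{ij}^2\psi_{ij}^2\ \Big|\ \omega_1,\dots,\omega_n\Big)\ge\frac1{324}.
\end{equation}

In $\Y_{2N}(1/2)$, the pairs $i\le N<j$ have coefficients at least $1/(4N)$. If this sequence is tight, then so is $N^{-2}\sum_{i\le N<j\le2N}\psi_{ij}^2$. The law of large numbers for truncations of $\psi^2$ forces $\E\psi^2<\infty$. By Fubini's theorem, $\varphi(x,y)-\varphi(x_0,y)-\varphi(x,y_0)$ is in $L^2$ for some $x_0,y_0$. Symmetrizing it and taking the canonical part gives (\ref{dec}). This proves (a).

Suppose now that the rate in (b) or (c) holds. Since $\Y$ is continuous, every jump of $\Y_n$ is at most $2|\Y_n-\Y|_\infty$. Take $n=4N$, with $N$ a large power of $2$, and let $i\le N<k\le2N$. By (\ref{Yn}), the pair $(i,k)$ has coefficient at least $1/(4n)$ at time $(k-1)/n$, and a negative coefficient at time $k/n$. Put $u_N=LN^{1-\alpha}$ and
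\[
\pi_N=\PP\Big(\max_{N<k\le2N}\sum_{i\le N}\psi_{ik}^2>u_N^2\Big).
\]
Apply (\ref{PZ}) to the jump at the maximizing $k$. For a large enough constant $L$ and all large $N$, we get $\pi_N\le1/4$ and $\pi_N=O(N^{-\theta})$.

Define the set
\[
R_N=\big\{\omega:\ N\,\E\min\big(\psi^2(\omega,\omega_2),u_N^2\big)>4u_N^2\big\}.
\]
Given $\omega_k\in R_N$, Chebyshev's inequality shows that $\sum_{i\le N}\psi_{ik}^2>u_N^2$ with probability at least $1/2$. Hence $1-(1-\PP(R_N))^N\le2\pi_N$, and so
\begin{equation}\label{rows}
\PP(R_N)=O(N^{-1-\theta}).
\end{equation}

Count the pairs $i\le N<k\le2N$ with $|\psi_{ik}|>u_N$ and $\omega_i,\omega_k\notin R_N$. If the count has mean $\mu$, its second moment is at most $\mu^2+9\mu$. Thus $\pi_N\ge\mu/(\mu+9)$, which gives
\[
\PP\big(|\psi_{12}|>u_N,\ \omega_1,\omega_2\notin R_N\big)=O(N^{-2-\theta}).
\]
By (\ref{rows}), almost every $\omega\in R_N$ has a last dyadic $N'\ge N$ with $\omega\in R_{N'}$. As $\omega\notin R_{2N'}$, Markov's inequality gives $\PP(|\psi(\omega,\omega_2)|>u_N)\le CN'^{\,1-2\alpha}N^{2\alpha-2}$. Summing over $N'$ with (\ref{rows}), we obtain
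\[
\PP(|\psi_{12}|>u_N)\le CN^{-2-\theta}+CN^{2\alpha-2}\sum_{N'\ge N}N'^{\,-2\alpha-\theta}=O(N^{-2-\theta}).
\]
So $\psi$ has tails $O(u^{-a'})$, and $\E\psi^21\{|\psi|>u_N\}=O(N^{-2\alpha-\theta})$. By Markov's inequality and (\ref{rows}),
\[
\PP\big(H_\psi^2(\omega_1)>5u_N^2/N\big)=O(N^{-1-\theta}),
\]
so $H_\psi$ has tails $O(u^{-a})$.

Finally, $h(X_1,X_2)=\E(\psi_{12}\mid X_1,X_2)$ and $H(X_1)\le\E(H_\psi(\omega_1)\mid X_1)$. Conditional expectation preserves tail bounds with exponent greater than $1$, and the proof is complete. \hfill$\square$

\section{Appendix}

\subsection{Proof of Proposition \ref{P}}

We embed each observation in a continuous martingale and compare its random covariance with the mean. This idea is due to Eldan, Mikulincer and Zhai \cite{EMZ}. Bounding a Wasserstein distance by integrating a velocity obtained from Gaussian integration by parts follows \cite{LNP,Bon}. Dimension-free couplings for sums are studied in \cite{FSW,Ruan}. The extra difficulty here is that the derivative of a quadratic statistic is itself random.

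\medskip\noindent\textbf{Notation and moments.}
By scaling, let $b=1$, and put $m=2^r$. For a random variable $\zeta$ and a number $\lambda$, write $\zeta\prec\lambda$ if $\|\zeta\|_s\le s^C\lambda$ for all $s\ge r$. This relation is stable under products and under maxima of $2^{Cr}$ variables. Also, if $\sum_i\E|\zeta_i|^s\le s^{Cs}m\lambda^s$ for all $s\ge r$, then $\max_i|\zeta_i|\prec\lambda$.

Let $\cK$ be the convex hull of the values of $\mathbf x^\cG$. It contains $0$, and the two uniform bounds in the hypothesis extend to it. Put
\[
\xi=\mathbf x^\cG-\mathbf x^{\cG'},\qquad\Sigma=\Cov\xi,\qquad y=\mathbf x^{\cG'}+g^\cG,\qquad\|w\|_\circ^2=n\E h(w,\xi)^2\le\|w\|_*^2 .
\]
Let $\gamma\sim\mathcal N(0,\Sigma)$ be independent. We must compare samples from $y+\xi$ and $y+\gamma$. Note that $\E\|\xi\|_*^2\le\min(4,m/n)$.

Call $Z$ \emph{admissible} if $\Cov Z\le\Cov\mathbf x$ and $Z$ is the sum of a centered $\cK$-valued vector and an independent centered Gaussian vector. For such $Z$, for $w\in\cK-\cK$ and for $s\ge2$,
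\begin{equation}\label{mom}
n\E|h(w,Z)|^s\le s^{Cs}\|w\|_*^2,\qquad n\E\|Z\|_\circ^s\le s^{Cs}m .
\end{equation}
For $s=2$ these hold with constant $1$, by comparison of covariances. For larger $s$, use the uniform bounds on $\cK$ for the first summand and Gaussian moments for the second.

\medskip\noindent\textbf{Interpolation.}
Let $\mu_\tau$ be the neutral Wright--Fisher diffusion \cite{EK} on the finite set of values of $\xi$, started from the conditional law of $\xi$ given $\cG'$. It is a continuous martingale with values in the probability vectors, and
\[
d\langle\mu(w),\mu(w')\rangle_\tau=\big(\mu_\tau(w)1\{w=w'\}-\mu_\tau(w)\mu_\tau(w')\big)\,d\tau .
\]
Let $\xi(\tau)$ and $\hS(\tau)$ be the mean and covariance of $\mu_\tau$. Then $\xi(0)=0$ and $d\langle\xi\rangle_\tau=\hS(\tau)\,d\tau$. The process $\hS(\tau)+\xi(\tau)^{\otimes2}$ is a martingale, so $\E\hS(\tau)=e^{-\tau}\Sigma$. Hence $\mu_\infty$ is a point mass, and $\xi(\infty)$ has conditional law $\mu_0$. Define
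\[
Z(\tau)=y+\xi(\tau)+e^{-\tau/2}\gamma .
\]
This vector goes from $y+\gamma$ to $y+\xi$. It is admissible, and its covariance is exactly $\Cov\mathbf x$. From now on we take $n$ independent copies of the whole system, and symbols without an index denote $n$-tuples.

Put $\zeta=Z(\tau)-y$ and
\[
\psi^\tau_{ij}=h(Z_i(\tau),Z_j(\tau))-h(y_i,y_j)=h(\zeta_i,Z_j(\tau))+h(y_i,\zeta_j).
\]
This kernel is canonical and $\Cov\zeta_1=\Sigma$. Therefore
\[
n^2\E(\psi^\tau_{12})^2\le4m,\qquad n^2\E(\psi_{12}^\tau-\psi_{12}^\infty)^2\le8e^{-\tau}m .
\]
Given the first copy, the second moment of $\sqrt n\,\psi_{12}^\tau$ is at most $2\|\zeta_1\|_*^2+2\|y_1\|_\circ^2$. As in (\ref{mom}), $n\E\|\zeta_1\|_*^s\le s^{Cs}m$. We also have $n^2\E|\psi_{12}^\tau|^s\le s^{Cs}m$: use the first bound of (\ref{mom}) for the part $\xi(\tau)$ of $\zeta$, and the second for its Gaussian part. Thus
\begin{equation}\label{small}
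\text{for $\psi^\tau$ and $s\ge r$, the last two terms of (\ref{ros2}) are at most }s^C .
\end{equation}

\medskip\noindent\textbf{Reduction to a grid.}
Use the grid $\lfloor jn/m\rfloor$, $0\le j\le m$. If $m\ge n$, it contains all the integers up to $n$. Otherwise each cell has at most $2n/m$ points, so each restricted sum of $\psi^\tau$ in the rounding rule has variance at most $8$. By (\ref{ros2}) and (\ref{small}), rounding changes $\cU(Z(\tau))-\cU(y)$ by $\prec1$ in the uniform norm. It therefore suffices to couple the grid values of $\cU(Z(0))$ and $\cU(Z(\infty))$ \emph{with the same $y$ on both sides}.

Let $I$ range over the $d=2m-1$ dyadic unions of cells. Put $e_i=(r+1)^{-1/2}(1\{i\in I\})_I$, a unit vector of $\R^d$. With $u\odot v=(u\otimes v+v\otimes u)/2$, define
\[
q(z)=\sum_{i<j}h(z_i,z_j)\,e_i\odot e_j\ \in\ \mathcal H=\R^d\otimes\R^d .
\]
A grid interval is a disjoint union of at most $2(r+1)$ dyadic ones. Its indicator is thus $i\mapsto\langle u,e_i\rangle$ for some $u$ with $|u|\le Cr$, and the corresponding value of $\cU(z)$ is $\langle u\otimes u,q(z)\rangle$. There are at most $(m+1)^2$ grid intervals. So we need a coupling with common $y$ such that
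\begin{equation}\label{dir}
\big\|\langle u,q(Z(0))-q(Z(\infty))\rangle\big\|_r\le r^C\qquad\text{for every unit vector }u\in\mathcal H .
\end{equation}
Since $e^{-r}m\le1$, (\ref{ros2}) and (\ref{small}) allow us to replace $Z(\infty)$ by $Z(r)$ in (\ref{dir}).

\medskip\noindent\textbf{Operators at a fixed time.}
Fix $\tau\le r$ and write $Z=Z(\tau)$. Let $V$ be the span of the values of $\xi$. Give it the inner product for which $G=e^{-\tau/2}\gamma$ is a standard Gaussian vector of $V^n$. We call the $n$ factors of $V^n$ \emph{blocks}. The operator $\hS=\bigoplus_i\hS_i(\tau)$ has mean $I=\bigoplus_iI_i$. Put $\Delta_i=\hS_i-I_i$ and $\Delta=\hS-I$.

The derivative of $q$ at $Z$, restricted to $V^n$, is $J=\sum_jJ_j$, where
\[
J_jw=\sum_{i\ne j}h(w_i,Z_j)\,e_i\odot e_j .
\]
The $J_j$ are independent and centered, and $J_j$ vanishes on block $j$.

Choose an orthonormal basis $(v_a)$ of $V$ such that $\|\sum_aw_av_a\|_*^2=\sum_a\sigma_a^2w_a^2$. Then $\sum_a\sigma_a^2\le\min(4,m/n)$, and the variables $\chi_{ja}=h(v_a,Z_j)$ satisfy
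\begin{equation}\label{uncor}
n\E\chi_{ja}\chi_{ja'}=\sigma_a^21\{a=a'\},\qquad\|J_j\|_{\rm HS}^2\le n\sum_a\chi_{ja}^2\le\|Z_j\|_\circ^2 .
\end{equation}
For $w\in V^n$, let $w^a\in\R^n$ be the vector of its $v_a$-coordinates, which we call \emph{mode} $a$. Define $\mathbf e:\R^n\to\R^d$ by $\mathbf ec=\sum_ic_ie_i$, and define a positive semidefinite operator $\Theta$ on $V^n$ by
\[
\langle\Theta w,w\rangle=\sum_a\sigma_a^2|\mathbf ew^a|^2 .
\]
It preserves each mode. If $w$ lies in a single block, then $\langle\Theta w,w\rangle\le\|w\|_*^2$. From (\ref{uncor}) we also get
\begin{equation}\label{theta}
\tr\Theta\le m,\qquad\E\|J\|_{\rm HS}^2\le m,\qquad\sum_j\E J_j^*J_j\le2\Theta+8I .
\end{equation}

Let $\Lambda\ge1$, to be chosen below. For each level $l=0,\dots,r$, put $\kappa=2^l$, $\rho=\Lambda\kappa$, and
\begin{gather*}
D=\min(1,\kappa\Theta^{-1/2}),\qquad P=(I-D^2)^{1/2},\qquad Q=D^{-1}-D,\\
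S=(\rho^2I+\E JD^2J^*)^{-1/2},\qquad T_j=SJ_jD,\qquad T=\sum_jT_j,\qquad\Xi=(\rho^2S^2+TT^*)^{-1}.
\end{gather*}
Here $D$ is defined by functional calculus, with $D=I$ on the kernel of $\Theta$. The operators $D,P,Q,S$ are deterministic, and
\begin{equation}\label{D}
D\Theta D\le\kappa^2I,\qquad P^2,Q^2\le\kappa^{-2}\Theta,\qquad\operatorname{rank}P\le m,\qquad\|S\|\le\rho^{-1},\qquad\E TT^*=I-\rho^2S^2 .
\end{equation}
Let $G'$ be an independent copy of $G$. The derivative of $T$ with respect to $G$, in the direction $G'$, is $T'=\sum_jT_j'$, where $T_j'$ is $T_j$ with $G_j'$ in place of $Z_j$. For a set $A$ of indices, write $T_A=\sum_{j\in A}T_j$, and likewise $T_A'$ and $J_A$.

The next two lemmas are proved in the last subsection. In them $\|\cdot\|$ is the operator norm, and the constants do not depend on $\Lambda$.

\begin{lem}\label{L1}
At each level, $\|TT^*-\E TT^*\|\prec\Lambda^{-1}$. Moreover $\|T_A\|$, $\|T_A'\|$, $\|\sum_jT_jT_j^*\|$ and $\|\sum_jT_j'T_j'^*\|$ are all $\prec1$, uniformly in $A$.
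\end{lem}

\begin{lem}\label{L2}
If each of $\Phi$ and $\Psi$ is one of the operators $P$, $TD$, $T'D$, at level $l$ or $l+1$, then $\|\Phi\Delta\Psi^*\|\prec2^{-l}$.
\end{lem}

By Lemma \ref{L1} with $s=8r^2$, we can fix $\Lambda=r^{C_0}$ such that $\|TT^*-\E TT^*\|\le1/2$ outside an event of probability $e^{-8r^2}$. Off that event, $\|\Xi\|\le2$ by (\ref{D}). In all cases $\|\Xi\|\le1+m$ by (\ref{theta}). Hence
\begin{equation}\label{Xi}
\big\|\,\|\Xi\|\,\big\|_{4r}\le3 .
\end{equation}

\medskip\noindent\textbf{The velocity.}
Let $G_0$ be an independent standard Gaussian vector of $\mathcal H$, and put $Y_\tau=q(Z(\tau))+\Lambda G_0$. Let $f$ be smooth with compact support; its derivatives below are taken in the second argument. Since $q$ is affine in each $z_i$, It\^o's formula gives
\begin{equation}\label{ito}
\frac d{d\tau}\E f(y,Y_\tau)=\frac12\,\E\big\langle\nabla^2f(y,Y_\tau),J\Delta J^*\big\rangle .
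\end{equation}

For $l<r$, let $\Pi_l=P^2+(TD)^*\Xi\,TD$, with all operators at level $l$. Let $\Pi_r=0$, and put $R_l=J(I-\Pi_l)$. Since $JD=S^{-1}T$ and $I-TT^*\Xi=\rho^2S^2\Xi$, we have
\begin{equation}\label{R}
R_l=\rho\,(\rho S)\,\Xi\,TD\quad(l<r),\qquad R_r=\rho\,(\rho S)^{-1}TD .
\end{equation}
For the second formula, (\ref{theta}) shows that $D=I$ and $\|(\rho S)^{-1}\|\le2$ at level $r$.

Write $J=J\Pi_0+R_0$ and telescope $J\Pi_l\Delta\Pi_lJ^*$ over $l$. This shows that $J\Delta J^*$ is the symmetric part of $J\mathsf B+\Lambda\mathsf B_0$, where
\[
\mathsf B=2\Pi_0\Delta R_0^*+\sum_{l<r}(\Pi_l+\Pi_{l+1})\Delta(R_{l+1}-R_l)^*,\qquad\mathsf B_0=\Lambda^{-1}R_0\Delta R_0^* .
\]
The derivative of $Y_\tau$ with respect to $(G,G_0)$ is $(J,\Lambda I)$. Let $\delta$ be the Gaussian divergence in these variables, that is, the adjoint of the gradient. Integration by parts in (\ref{ito}) yields
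\begin{equation}\label{cont}
\frac d{d\tau}\E f(y,Y_\tau)=\E\langle\nabla f(y,Y_\tau),\mathcal V_\tau\rangle,\qquad\langle u,\mathcal V_\tau\rangle=\tfrac12\,\delta(\mathsf Bu,\mathsf B_0u).
\end{equation}

We use Meyer's inequality in the form
\begin{equation}\label{meyer}
\|\delta v\|_r\le r^C\big(\|v\|_r+\big\|\,\|\nabla v\|_{\rm HS}\big\|_r\big).
\end{equation}
The polynomial constant can be seen as follows. Let $\mathcal L$ be the number operator and $r'=r/(r-1)$. In any dimension, $\nabla\mathcal L^{-1/2}$ has norm at most $Cr$ on the centered functions of $L^{r'}$ \cite{Arc}. By duality, $\|\mathcal L^{1/2}\Psi\|_r\le Cr\|\nabla\Psi\|_r$. If $\tilde G$ is an independent standard Gaussian vector and $\phi$ is centered, then on the product space
\[
\E\,\phi\,\delta v=\E\big[\langle\nabla\mathcal L^{-1/2}\phi,\tilde G\rangle\ \mathcal L^{1/2}\langle v,\tilde G\rangle\big].
\]
H\"older's inequality now gives (\ref{meyer}).

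Take $v=(\mathsf Bu,\mathsf B_0u)$ with $|u|=1$. Then $\|\nabla v\|_{\rm HS}^2$ is the mean square, over $G'$, of the derivative of $v$ in the direction $G'$. Differentiating replaces one factor $T$ by $T'$, or one factor $\Xi$ by $-\Xi(T'T^*+TT'^*)\Xi$. By (\ref{R}), the operators $\mathsf B$, $\mathsf B_0$ and their derivatives are therefore sums of $O(r)$ products. Each product consists of
\begin{itemize}
\item a scalar at most $C\Lambda2^l$, and one factor $\Phi\Delta\Psi^*$ as in Lemma \ref{L2};
\item at most three factors $\Xi$;
\item a bounded number of factors of norm $\prec1$.
\end{itemize}
By (\ref{Xi}), H\"older's inequality and (\ref{meyer}), we get $\|\langle u,\mathcal V_\tau\rangle\|_r\le r^C$.

\medskip\noindent\textbf{The coupling.}
By (\ref{cont}), the laws of $(y,Y_\tau)$ solve the continuity equation with velocity field $(0,\E(\mathcal V_\tau\mid y,Y_\tau))$. They are weakly continuous in $\tau$, and the field has a finite $r$-th moment over $[0,r]$. The superposition principle \cite[Theorem 8.2.1]{AGS} then provides a random integral curve of this field which has these laws as its marginals. Its first component is constant. By Minkowski's and Jensen's inequalities, its endpoints satisfy
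\[
\|\langle u,Y_r-Y_0\rangle\|_r\le\int_0^r\|\langle u,\mathcal V_\tau\rangle\|_r\,d\tau\le r^C
\]
for every unit vector $u$. Extend each endpoint to a full copy of the system, using conditional distributions. Removing the two noise terms costs at most $C\Lambda\sqrt r$. This proves (\ref{dir}). \hfill$\square$

\subsection{Two technical results}

Let $M_i$ be independent centered square matrices of dimension at most $2^{Cr}$, and let $s\ge r$. Put $\mu=\|\max_i\|M_i\|\,\|_s$. The matrix Rosenthal inequality \cite[Theorem A.1]{CGT}, applied to Hermitian dilations, gives
\begin{equation}\label{mat1}
\Big\|\,\big\|\textstyle\sum M_i\big\|\,\Big\|_s\le Cs\Big(\big\|\textstyle\sum\E M_iM_i^*\big\|^{1/2}+\big\|\textstyle\sum\E M_i^*M_i\big\|^{1/2}+\mu\Big).
\end{equation}
If the $M_i$ are instead independent and positive semidefinite, we have Rudelson's bound \cite{Rud}:
\begin{equation}\label{mat2}
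\Big\|\,\big\|\textstyle\sum(M_i-\E M_i)\big\|\,\Big\|_s\le Cs^2\Big(\mu+\mu^{1/2}\big\|\textstyle\sum\E M_i\big\|^{1/2}\Big).
\end{equation}
Indeed, if $x$ denotes its left side, then $\|\sum\E M_i^2\|\le\mu(x+\|\sum\E M_i\|)$. Insert this in (\ref{mat1}) and solve for $x$.

\medskip\noindent\textit{Proof of Lemma \ref{L1}.}
By (\ref{mom}) and (\ref{uncor})--(\ref{D}),
\begin{equation}\label{Tj}
\sum_j\E T_jT_j^*\le I,\qquad\sum_j\E T_j^*T_j\le10\Lambda^{-2}I,\qquad\max_j\|T_j\|\prec\Lambda^{-1}.
\end{equation}
The same bounds hold for $T_j'$, because $G_j'$ is admissible. By (\ref{mat2}),
\[
\Big\|\sum_{j\in A}(T_jT_j^*-\E T_jT_j^*)\Big\|\prec\Lambda^{-1},
\]
and likewise for $T'$. This proves the last two assertions.

Let $T_A^a$ and $D_a$ be the restrictions to mode $a$. We claim that
\begin{equation}\label{mode}
\max_a\|T_A^a\|\prec\Lambda^{-1}.
\end{equation}
For $c\in\R^n$ we have
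\[
T_A^ac=S\Big[(\mathbf eD_ac)\odot\sum_{j\in A}\chi_{ja}e_j-\sum_{j\in A}\chi_{ja}(D_ac)_j\,e_j\odot e_j\Big].
\]
Put $k_a=\max(1,\|\mathbf eD_a\|)$. Then $k_a\le\sqrt n$ and $k_a\sigma_a\le2\kappa$. Let $\tilde e_j\in\R^d\oplus\R^n$ be $e_j$ joined with the $j$-th standard basis vector. The last display gives
\[
\|T_A^a\|\le2\rho^{-1}k_a\Big|\sum_{j\in A}\chi_{ja}\tilde e_j\Big| .
\]
By (\ref{ros1}), (\ref{uncor}) and (\ref{mom}),
\[
\sum_a\E\|T_A^a\|^s\le\Big(\frac{Cs}\rho\Big)^s\Big[(2\kappa)^{s-2}n\sum_a\sigma_a^2+n\E\|Z_1\|_\circ^s\Big]\le s^{Cs}m\Lambda^{-s},
\]
which proves (\ref{mode}).

The off-diagonal sum $\sum_{j\ne j'\in A}T_jT_{j'}^*$ is four times the average of $T_{A'}T_{A\setminus A'}^*$ over all $A'\subset A$. Fix $A'$, condition on $R=T_{A\setminus A'}$, and apply (\ref{mat1}) to $M_j=T_jR^*$, $j\in A'$. By (\ref{Tj}), its second and third terms are at most $s^C\Lambda^{-1}\|R\|$. For the first term, note that $T_j^a$ is $\chi_{ja}$ times a deterministic operator, and that these variables are uncorrelated in $a$. Hence
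\[
\sum_j\E M_jM_j^*=\sum_j\sum_a\E\,T_j^a(R^a)^*R^a(T_j^a)^*\le\max_a\|R^a\|^2\,I .
\]
With $x_s=\max_A\|\,\|T_A\|\,\|_{2s}$, we conclude from (\ref{mode}) that
\[
\big\|\,\|T_AT_A^*-\E T_AT_A^*\|\,\big\|_s\le s^C\Lambda^{-1}(1+x_s).
\]
Thus $x_s^2\le1+s^C(1+x_s)$, so $x_s\le s^C$, and the first assertion follows as well.

Finally, the argument applies equally when the $Z_j$ are replaced by Gaussian vectors with covariance $\Cov\mathbf x$. Since $G_j'$ can be realized as a conditional expectation of such a vector, Jensen's inequality gives $\|T_A'\|\prec1$. \hfill$\square$

\medskip\noindent\textit{Proof of Lemma \ref{L2}.}
Let $\kappa=2^l$. Stack the six operators into a single operator $\Phi=\Phi_0+\sum_{j=1}^n\Phi_j$. Here $\Phi_0$ is deterministic and contains the two operators $P$, while $\Phi_j$ depends only on $(Z_j,G_j')$. By (\ref{D}), $\Phi$ takes values in a fixed space of dimension at most $2^{Cr}$. It suffices to prove that $\|\Phi\Delta\Phi^*\|\prec\kappa^{-1}$.

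Write $\Phi_A=\Phi_0+\sum_{j\in A}\Phi_j$. By Lemma \ref{L1}, $\|\Phi_A\|\prec1$. Let $w$ be a value of $\xi$, placed in a block $i\notin A$. By (\ref{D}), $|Pw|$ and $|Qw|$ are at most $\|w\|_*/\kappa$. Moreover
\[
T_ADw=SJ_Aw-T_AQw,
\]
and $\E|J_Aw|^s\le s^{Cs}\|w\|_*^2$ by (\ref{ros1}) and (\ref{mom}). The same holds for $T'$. Therefore $\E|\Phi_Aw|^s\le s^{Cs}\kappa^{-s}\|w\|_*^2$.

Now $\hS_i$ is the covariance of a random measure which is independent of $\Phi_A$ and whose mean is the law of $\xi$. By Jensen's inequality,
\[
\sum_{i\notin A}\E\big(\tr\Phi_A\hS_i\Phi_A^*\big)^{s/2}\le s^{Cs}\kappa^{-s}m .
\]
Condition on the variables indexed by $A$, and apply (\ref{mat2}) to the matrices $\Phi_A\hS_i\Phi_A^*$, $i\notin A$. This gives
\begin{equation}\label{decoupled}
\Big\|\sum_{i\notin A}\Phi_A\Delta_i\Phi_A^*\Big\|\prec\kappa^{-1}.
\end{equation}

Let $\Phi^\bullet$ be the operator that agrees with $\Phi_i$ on block $i$, and let $\Phi^\circ=\Phi-\Phi^\bullet$. Put each index in $A$ independently with probability $t$. The average over $A$ of the sum in (\ref{decoupled}) is $(1-t)\mathcal Q(t)$, where $\mathcal Q$ is a polynomial of degree at most two and $\mathcal Q(1)=\Phi^\circ\Delta\Phi^{\circ*}$. Since $\mathcal Q(1)=\mathcal Q(0)-3\mathcal Q(1/3)+3\mathcal Q(2/3)$, we obtain
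\begin{equation}\label{circ}
\|\Phi^\circ\Delta\Phi^{\circ*}\|\prec\kappa^{-1}.
\end{equation}

It remains to handle $\Phi^\bullet$. As $J_i$ vanishes on block $i$, we have $T_iD=-T_iQ$ on that block, and likewise for $T_i'$. Also
\[
\|Q(\hS_i+I_i)Q\|\le\kappa^{-2}\tr\big(\Theta(\hS_i+I_i)\big)\le8\kappa^{-2}.
\]
By Lemma \ref{L1}, it follows that $\|\Phi^\bullet\|$ and $\|\Phi^\bullet\hS^{1/2}\|$ are $\prec\kappa^{-1}$. In particular $\|\Phi^\circ\|\prec1$, and then $\|\Phi^\circ\hS^{1/2}\|\prec1$ by (\ref{circ}). Expand
\[
\Phi\Delta\Phi^*=(\Phi^\circ+\Phi^\bullet)(\hS-I)(\Phi^\circ+\Phi^\bullet)^* .
\]
Every term containing $\Phi^\bullet$ has norm $\prec\kappa^{-1}$, and the remaining term is bounded by (\ref{circ}). \hfill$\square$

\end{document}
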